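\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sP}{{\mathcal{P}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Almost real points and degrees in Hilbert's 17th problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Artin's theorem, a nonnegative polynomial $f$ on $\R^n$ satisfies an
identity $\sum p_i^2=f\sum q_j^2$. We show that an approximate identity,
with relative error at most $\lambda<1$ on $\C^n$, can be replaced by an
exact one whose degree is larger by a factor of order $n/(1-\lambda)$.
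We deduce a geometric description of the least degree in Artin's theorem,
valid for every $f$ up to a factor of order $n^2$ and a logarithm. The degree
is large exactly when some probability measure on $\C^n$ looks, to all
polynomials of moderate degree, like a measure on real points where $f<0$.
The estimates do not depend on the coefficients or the zeros of $f$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\neq0$ be a real polynomial on $\R^n$ of degree at most $2d$, where
$d\geq1$. Artin's solution of Hilbert's 17th problem says that $f\geq0$ if
and only if
\begin{equation} \label{eq:artin}
\sum_i p_i^2=f\sum_j q_j^2
\end{equation}
for some real polynomials $p_i$, $q_j$, not all zero. Write $D(f)$ for the
least $k$ such that \eqref{eq:artin} has such a solution with
$\deg p_i\leq k$ and $\deg q_j\leq k-d$. Which property of $f$ decides the
size of $D(f)$?

The Hermitian version of this question suggests where to look. Quillen
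\cite{Quillen} and Catlin and D'Angelo \cite{CD} proved that a bihomogeneous
polynomial $r(z,\bar z)$ that is positive on the sphere becomes a squared
norm after multiplication by a power of $\norm{z}^2$. Halfpap and Lebl
\cite{HL} bounded this power from below in terms of the signature pair of
$r$. When arbitrary multipliers are allowed, there is a geometric criterion
due to Varolin \cite{Varolin}; see also \cite{DAngelo}. If
$r=\norm{F}^2-\norm{G}^2$ with linearly independent components, then $r$ is
a quotient of squared norms exactly when $\norm{G}\leq\lambda\norm{F}$ for
some $\lambda<1$.

In the real case a multiplier always exists, and the issue is its degree.
Lombardi, Perrucci, and Roy \cite{LPR} bounded $D(f)$ by a tower of five
exponentials. Blekherman, Gouveia, and Pfeiffer \cite{BGP} found quartics for
which $D(f)$ grows at least linearly in $n$. Sharp bounds are known on curves
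\cite{BSV}. For positive definite forms, Reznick \cite{Reznick} gave a bound
proportional to the ratio of the maximum and the minimum on the sphere.
That ratio does not describe $D(f)$, as it can be infinite for a square.

We show that an inequality of Varolin's type, imposed at the \emph{complex}
points, does describe $D(f)$. A \emph{pair of degree $e$} is a pair $P=(p,q)$
of finite lists of real polynomials, not all zero, with $\deg p_i\leq e$ and
$\deg q_j\leq e-d$. One of the lists may be empty. For $z\in\C^n$ put
\begin{align}
\sigma_P(z)&=\sum_i p_i(z)^2-f(z)\sum_j q_j(z)^2,\\
\Phi_P(z)&=\sum_i \abs{p_i(z)}^2+\abs{f(z)}\sum_j\abs{q_j(z)}^2 .
\end{align}
Every pair satisfies $\abs{\sigma_P}\leq\Phi_P$, and \eqref{eq:artin} says
that $\sigma_P=0$. Our first result is that any uniform improvement of the
trivial inequality gives an exact identity of controlled degree.

\begin{thm} \label{thm:approx}
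Suppose that $0\leq\lambda<1$ and that a pair $P=(p,q)$ of degree $e$
satisfies $\abs{\sigma_P}\leq\lambda\Phi_P$ on $\C^n$. Let
$M=\lfloor n/(1-\lambda)\rfloor+3$. Then
\begin{enumerate}[(i)]
\item $D(f)\leq Me+d$.
\item There is an identity $\sum a_\nu^2=f\sum b_\nu^2$ of this degree for
which $\sum b_\nu^2-c\,(\sum p_i^2)^M$ is a sum of squares for some $c>0$.
\end{enumerate}
\end{thm}

The equality $\abs{\sigma_P(z)}=\Phi_P(z)$ holds exactly when the numbers
$p_i(z)$ and $\sqrt{-f(z)}\,q_j(z)$ all lie on one real line through the
origin. This happens for every pair if $z$ is real and $f(z)<0$. A
nonnegative $f$ has no such points, but complex points may imitate them.

Fix $0<\varepsilon\leq\frac12$. Call a finitely supported probability
measure $\mu$ on $\C^n$ \emph{almost real in degree $e$} if every pair $P$ of
degree $e$ satisfies
\begin{equation} \label{eq:almostreal}
\mu(E_P)\leq\varepsilon,\qquad\text{where}\quad
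E_P=\bigl\{z\in\C^n:\abs{\sigma_P(z)}\leq(1-\varepsilon)\Phi_P(z)\bigr\}.
\end{equation}
Let $R_\varepsilon(f)$ be the least $e\geq d$ in which no such measure
exists. Our main result says that these measures are essentially the only
obstruction to an identity of low degree.

\begin{thm} \label{thm:main}
There is an absolute constant $C$ with the following property. Let $f$ be
nonnegative and write $R=R_\varepsilon(f)$. Then
\begin{enumerate}[(i)]
\item $D(f)\geq R$.
\item
$\displaystyle D(f)\leq C\,\frac{\log(1/\varepsilon)}{\varepsilon^2}\;
n^2\,R\log(R+1)$.
\end{enumerate}
\end{thm}

The usual witness that $D(f)>k$ is a linear functional, positive on squares,
that does not come from a positive measure on $\R^n$. Theorem~\ref{thm:main}
replaces it by an actual random point of $\C^n$, at which polynomials of any
degree can be evaluated and differentiated.

\begin{remark}
The natural goal is a bound for $D(f)$ that is polynomial in $n$ and $d$ and
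holds for every nonnegative $f$. We do not prove such a bound. By
Theorem~\ref{thm:main}, it is equivalent to a polynomial bound for
$R_{1/2}(f)$. We also do not know whether the powers of $n$ in our theorems
are sharp.
\end{remark}

We do obtain a polynomial bound when the complex zeros of $f$ keep a definite
angle from the real points.

\begin{cor} \label{cor:angle}
Let $f$ be a positive definite form of degree $2d$ on $\R^n$, $n\geq2$, and
let $0<\theta\leq1$. Suppose that $f(\xi+i\eta)\neq0$ whenever
$\xi,\eta\in\R^n$, $\xi\neq0$, and $\norm{\eta}\leq\theta\norm{\xi}$. Then
$D(f)\leq Cnd^2/\theta^2$ for an absolute constant $C$.
\end{cor}

For fixed $\theta$, the ratio appearing in Reznick's bound may be exponential
in $d$.

The analytic tool is Skoda's division theorem \cite{Skoda}, which Brownawell
\cite{Brownawell} used for the effective Nullstellensatz. Here we need the
precise constant in Skoda's estimate, and in particular that it tends to $1$
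as the exponent grows. The passage from Theorem~\ref{thm:approx} to
Theorem~\ref{thm:main} combines linear programming duality with
$\varepsilon$-nets, a scheme taken from the work of Alon and Kleitman
\cite{AK} on piercing convex sets.

\section{Preliminaries}

Let $A=\R[x_1,\ldots,x_n,y]/(y^2+f)$. Each element of $A$ is uniquely of the
form $a+by$ with $a,b\in\R[x]$. Let $A_k$ consist of the elements with
$\deg a\leq k$ and $\deg b\leq k-d$. Then $A_kA_l\subset A_{k+l}$.

A pair of degree $e$ gives a list $s_1,\ldots,s_N\in A_e$, made up of the
$p_i$ and the $yq_j$, with $\sum s_i^2=\sigma_P$. Conversely,
\begin{equation} \label{eq:descend}
\sum_\nu(a_\nu+b_\nu y)^2=0\qquad\text{implies}\qquad
\sum_\nu a_\nu^2=f\sum_\nu b_\nu^2 .
\end{equation}
Hence $D(f)$ is the least $k$ such that $0$ is a sum of squares of nonzero
elements of $A_k$.

Pairs can be multiplied. If $P=(p,q)$ and $P'=(p',q')$ have degrees $e$ and
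$e'$, let the first list of $PP'$ consist of all $p_ip'_l$ and $fq_jq'_l$,
and let the second consist of all $p_iq'_l$ and $q_jp'_l$. Then $PP'$ is a
pair of degree $e+e'$, and
\begin{equation} \label{eq:product}
\sigma_{PP'}=\sigma_P\sigma_{P'},\qquad \Phi_{PP'}=\Phi_P\Phi_{P'} .
\end{equation}
In particular, a product satisfies $\abs{\sigma}\leq\lambda\Phi$ at every
point where one of its factors does.

We use the following standard theorem of the alternative.

\begin{lemma} \label{lemma:alt}
Let $V\neq0$ be a finite dimensional subspace of $A$. Suppose that every
linear functional $L\colon A\to\R$ with $L(u^2)\geq0$ on $V$ satisfies
$L(u^2)=0$ on $V$. Then $V$ has a basis $u_\nu$ with $\sum u_\nu^2=0$.
\end{lemma}

\begin{proof}
Choose a basis $v_i$ of $V$. Let $W$ be the space of real symmetric matrices
$G$ with $\sum G_{il}v_iv_l=0$. If $W$ contains a positive definite matrix,
apply its square root to the $v_i$ to get the desired basis.

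Otherwise a hyperplane containing $W$ misses the open cone of positive
definite matrices. Hence some nonzero positive semidefinite matrix $B$ is
orthogonal to $W$. The rule $L(v_iv_l)=B_{il}$ is then consistent and extends
linearly to $A$, contrary to the hypothesis.
\end{proof}

Next let
\begin{equation}
Y=\{(z,y)\in\C^n\times\C : y^2+f(z)=0,\ y\neq0\}.
\end{equation}
This is a Stein manifold and an unbranched double cover of $\{f\neq0\}$.
Let $dV$ be the pullback of Lebesgue measure. We regard elements of $A$ as
holomorphic functions on $Y$. The list attached to a pair satisfies
$\sum\abs{s_i}^2=\Phi_P$ there.

The next theorem is due to Skoda \cite{Skoda}. For the version on manifolds
see \cite{Demailly}; it applies to functions because
$dz_1\wedge\dots\wedge dz_n$ trivializes the canonical bundle of $Y$.

\begin{thm}[Skoda] \label{thm:skoda}
Let $s_1,\ldots,s_N$ be holomorphic on $Y$, and suppose that
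$\Phi=\sum\abs{s_i}^2$ vanishes identically on no component. Let $\varphi$ be
plurisubharmonic and let $j>n$. If $u$ is holomorphic and the integral on
the right below is finite, then $u=\sum s_iu_i$ for holomorphic functions
$u_i$ satisfying
\begin{equation}
\int_Y\sum_i\abs{u_i}^2\,\Phi^{-j}e^{-\varphi}\,dV\leq
\frac{j}{j-n}\int_Y\abs{u}^2\,\Phi^{-j-1}e^{-\varphi}\,dV .
\end{equation}
\end{thm}

The usual statement has $\min(n,N-1)$ in place of $n$, which is stronger.

\section{From approximate to exact identities}

Throughout this section we fix a pair as in Theorem~\ref{thm:approx}, with
list $s_1,\ldots,s_N$, and we drop the subscript $P$. For an integer $j\geq0$
and a holomorphic function $u$ on $Y$, define
\begin{equation}
\norm{u}_j^2=\int_Y
\frac{\abs{u}^2}{\Phi^{j}\,\abs{f}\,(1+\norm{z}^2)^{n+1}}\,dV .
\end{equation}
This is the integral in Theorem~\ref{thm:skoda} for the plurisubharmonic
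function $\varphi=\log\abs{f}+(n+1)\log(1+\norm{z}^2)$. Let $H_j$ be the real
vector space of all $u\in A$ with $\norm{u}_j<\infty$.

\begin{lemma} \label{lemma:poly}
If $u$ is holomorphic on $Y$ and $\norm{u}_j<\infty$, then
$u\in A_{je+d}\otimes\C$. In particular, $H_j\subset A_{je+d}$.
\end{lemma}

\begin{proof}
Write $u=a+by$ with $a$ and $b$ holomorphic on $\{f\neq0\}$. The sum of
$\abs{u}^2/\abs{f}$ over the two sheets is $2\abs{a}^2/\abs{f}+2\abs{b}^2$.
Up to constants, $\abs{f}$ and $\Phi$ are at most $(1+\norm{z}^2)^d$ and
$(1+\norm{z}^2)^e$. Therefore both
\begin{equation}
\frac{\abs{a}^2}{(1+\norm{z}^2)^{je+d+n+1}}
\qquad\text{and}\qquad
\frac{\abs{b}^2}{(1+\norm{z}^2)^{je+n+1}}
\end{equation}
are integrable on $\C^n$. Being locally square integrable, $a$ and $b$ extend
to entire functions. Distinct monomials are orthogonal for a radial weight,
and $\abs{z^\alpha}^2(1+\norm{z}^2)^{-k-n-1}$ is integrable only for
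$\abs{\alpha}\leq k$. So $a$ and $b$ are polynomials of degrees at most
$je+d$ and $je$.
\end{proof}

\begin{lemma} \label{lemma:norms}
The spaces $H_j$ have the following properties.
\begin{enumerate}[(i)]
\item If $u\in H_j$, then $s_iu\in H_{j+1}$ for all $i$, and
$\norm{\sigma u}_{j+2}\leq\lambda\norm{u}_j$.
\item $H_j$ contains $y$ times any product of $j$ of the $s_i$. In
particular, $H_j\neq0$.
\item If $j>n$ and $u\in H_{j+1}$, then $u=\sum s_iu_i$ with $u_i\in H_j$ and
\begin{equation}
\sum_i\norm{u_i}_j^2\leq\frac{j}{j-n}\,\norm{u}_{j+1}^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\abs{s_i}^2\leq\Phi$ and
$\abs{\sigma}\leq\lambda\Phi$. Since $\abs{y}^2=\abs{f}$, we have $y\in H_0$,
and so (ii) follows from (i).

For (iii), Theorem~\ref{thm:skoda} and Lemma~\ref{lemma:poly} give such $u_i$
in $A\otimes\C$. The weight is invariant under $(z,y)\mapsto(\bar z,\bar y)$,
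so conjugating the coefficients preserves $\norm{\cdot}_j$. As $u$ and the
$s_i$ have real coefficients, we may replace each $u_i$ by its average with
its conjugate. Doing so does not increase the norms.
\end{proof}

The idea of the proof is to compare these norms with the one defined by a
positive functional. For the functional, multiplication by $\sigma$ is an
isometry. For the integrals it is a strict contraction. Skoda's estimate
shows that the ratio of the two norms changes too slowly with $j$ for both
statements to hold.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Put $m=M-2$. Then $m>n/(1-\lambda)$, so that
\begin{equation} \label{eq:choice}
m>n\qquad\text{and}\qquad \frac{\lambda m}{m-n}<1 .
\end{equation}
We verify the hypothesis of Lemma~\ref{lemma:alt} for $V=H_M$. Let $L$ be a
linear functional on $A$ with $L(u^2)\geq0$ on $H_M$. For $j=m,m+1,m+2$,
define a quadratic form on $H_j$ by
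\begin{equation}
Q_j(u)=L(\sigma^{M-j}u^2).
\end{equation}
For $j<M$ we have $Q_j(u)=\sum_iQ_{j+1}(s_iu)$. Hence all three forms are
positive semidefinite. Let $\rho_j$ be the maximum of $Q_j(u)$ over
$u\in H_j$ with $\norm{u}_j=1$. It is finite by Lemma~\ref{lemma:poly}.

Let $j$ be $m$ or $m+1$, and write $u\in H_{j+1}$ as in
Lemma~\ref{lemma:norms}(iii). Lagrange's identity reads
\begin{equation}
\sigma\sum_iu_i^2-u^2=\sum_{i<l}(s_iu_l-s_lu_i)^2 .
\end{equation}
Each $s_iu_l-s_lu_i$ lies in $H_{j+1}$. Multiplying by $\sigma^{M-j-1}$ and
applying $L$, we find
\begin{equation}
Q_{j+1}(u)\leq\sum_iQ_j(u_i)\leq\rho_j\sum_i\norm{u_i}_j^2
\leq\frac{m}{m-n}\,\rho_j\,\norm{u}_{j+1}^2 .
\end{equation}
Using this for both values of $j$ gives
\begin{equation} \label{eq:up}
\rho_M\leq\Bigl(\frac{m}{m-n}\Bigr)^2\rho_m .
\end{equation}

In the other direction, for $u\in H_m$, Lemma~\ref{lemma:norms}(i) gives
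\begin{equation}
Q_m(u)=Q_M(\sigma u)\leq\rho_M\norm{\sigma u}_M^2
\leq\lambda^2\rho_M\norm{u}_m^2 .
\end{equation}
Thus $\rho_m\leq\lambda^2\rho_M$. Together with \eqref{eq:choice} and
\eqref{eq:up}, this forces $\rho_M=0$.

By Lemma~\ref{lemma:alt}, the space $H_M\subset A_{Me+d}$ has a basis
$a_\nu+b_\nu y$ whose squares add up to zero. Now (i) follows from
\eqref{eq:descend}.

For (ii), let $h$ be a product of $M$ of the $p_i$. Then $yh\in H_M$, so
$h=\sum c_\nu b_\nu$ for real numbers $c_\nu$. By Lagrange's identity,
$(\sum c_\nu^2)(\sum b_\nu^2)-h^2$ is a sum of squares. Adding these
expressions over all ordered products $h$ proves (ii).
\end{proof}

\section{Almost real measures}

If no measure is almost real in degree $e$, then each measure gives weight
more than $\varepsilon$ to some set $E_P$. We must turn this into a covering
of $\C^n$ by a small number of the sets $E_P$. The space of pairs has
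dimension exponential in $n$, but the size of the covering is governed by
the dimension of the space of points.

We need two facts from \cite[Theorems 6.2.1 and 10.2.4]{Matousek}. First, if
$v\geq N\geq2$, then $v$ real polynomials of degree at most $t$ in $N$
variables have at most $(50tv/N)^N$ sign patterns.

The second is the $\varepsilon$-net theorem of Haussler and Welzl. A set is
\emph{shattered} by a family if each of its subsets is cut out by a member
of the family. Suppose that a family of subsets of a finite probability space
shatters no set with more than $v\geq2$ elements, and let
$\varepsilon\leq\frac12$. Then some set of at most
$Cv\varepsilon^{-1}\log(1/\varepsilon)$ elements meets every member of
probability at least $\varepsilon$. Here and below, $C$ denotes an absolute
constant that may change from line to line.

\begin{lemma} \label{lemma:cover}
Suppose that $e\geq d$ and that no measure is almost real in degree $e$.
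Then $\C^n=E_{P_1}\cup\dots\cup E_{P_T}$ for pairs $P_1,\ldots,P_T$ of degree
$e$, where
\begin{equation} \label{eq:T}
T\leq C\,\frac{\log(1/\varepsilon)}{\varepsilon}\,n\log(e+1).
\end{equation}
\end{lemma}

\begin{proof}
We first cover a finite set $F\subset\C^n$. Choose a finite set $\sP$ of
pairs of degree $e$ that realizes all the sets $E_P\cap F$. By hypothesis,
every probability measure $\mu$ on $F$ has $\mu(E_P)>\varepsilon$ for some
$P\in\sP$. By the minimax theorem for matrix games, there is a probability
measure on $\sP$ for which each of the sets
\begin{equation}
S_z=\{P\in\sP: z\in E_P\},\qquad z\in F,
\end{equation}
has probability at least $\varepsilon$.

The condition $z\in E_P$ says that
\begin{equation}
(1-\varepsilon)^2\Bigl(\sum_i\abs{p_i(z)}^2+w\sum_j\abs{q_j(z)}^2\Bigr)^2
-\abs{\sigma_P(z)}^2\geq0
\end{equation}
at $w=\abs{f(z)}$. The left side is a real polynomial of degree at most $4e$
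in the $N=2n+1$ variables $\operatorname{Re}z$, $\operatorname{Im}z$, $w$.
If the sets $S_z$ shatter $v\geq N$ pairs, then $2^v\leq(200ev/N)^N$. Hence
$v\leq Cn\log(e+1)$. The $\varepsilon$-net theorem now gives $T$ pairs whose
sets $E_P$ cover $F$. Allowing repetitions, we can take $T$ to satisfy
\eqref{eq:T} and to be independent of $F$.

To pass from $F$ to $\C^n$, note that $\sigma_P$ and $\Phi_P$ depend only on
the Gram matrices of the lists $p$ and $q$ in the monomial bases, and that
they do so linearly. These are two real positive semidefinite matrices, not
both zero, and any two such matrices come from a pair. Scaling does not
change $E_P$, so we may require their traces to add up to $1$. They then
range over a compact set $K$.

For each $z$, the points of $K^T$ with $z\in E_{P_1}\cup\dots\cup E_{P_T}$
form a closed set. We have shown that any finitely many of these closed sets
have a common point. By compactness, all of them do.
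\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Artin's theorem $D(f)$ is finite, and $D(f)\geq d$ because some $q_j$ in
\eqref{eq:artin} is nonzero. A pair of degree $D(f)$ with $\sigma_P=0$ has
$E_P=\C^n$. So no measure is almost real in that degree, which proves (i).

For (ii), apply Lemma~\ref{lemma:cover} with $e=R$, and let
$P=P_1\cdots P_T$. This pair has degree $TR$. By \eqref{eq:product}, it
satisfies $\abs{\sigma_P}\leq(1-\varepsilon)\Phi_P$ everywhere.
Theorem~\ref{thm:approx} gives
\begin{equation}
D(f)\leq\Bigl(\frac{n}{\varepsilon}+3\Bigr)TR+d .
\end{equation}
Since $d\leq R$, the result follows from \eqref{eq:T}.
\end{proof}

\section{Examples and signature pairs}

The simplest examples come from pairs with $q=(1)$. Suppose that
$\deg p_i\leq d$ and
\begin{equation}
f=\sum_ip_i^2+g,\qquad
\abs{g(z)}\leq\lambda\sum_i\abs{p_i(z)}^2\quad\text{on $\C^n$},
\end{equation}
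with $\lambda<1$. Then $D(f)\leq\bigl(n/(1-\lambda)+4\bigr)d$, and the
multiplier can be chosen to have no real zeros other than the common zeros
of the $p_i$. Those zeros may be arbitrarily degenerate, and $g$ need not be
a quadratic form in the $p_i$.

For Corollary~\ref{cor:angle} we use one pair for the points that are far
from real and several for the remaining points.

\begin{proof}[Proof of Corollary~\ref{cor:angle}]
All the pairs below are homogeneous, so $\abs{\sigma_P}/\Phi_P$ is constant
on complex lines through the origin. Each such line contains a point
$z=\xi+it\eta$ with $\xi,\eta\in\R^n$ orthonormal and $0\leq t\leq1$.

If $w$ is a root of $f(\xi+w\eta)$, the hypothesis gives
$\abs{\operatorname{Im}w}>\theta$. Thus
\begin{equation} \label{eq:roots}
f(\xi+w\eta)=f(\xi)\prod_l\Bigl(1-\frac{w}{w_l}\Bigr),\qquad
\abs{w_l}>\theta,
\end{equation}
with at most $2d$ factors. Differentiating at $w=0$ shows that $\log f$ has
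Lipschitz constant at most $2d/\theta$ on the unit sphere. Hence there is a
set $\Gamma$ of at most $Cd/\theta$ powers of $2$ that meets
$[f(\xi),2f(\xi)]$ for every unit vector $\xi$.

Put $\tau=\theta/(40d)$. The pair $P_0$ with $p=(z_1,\ldots,z_n)$ and $q$
empty has
\begin{equation}
\frac{\abs{\sigma_{P_0}(z)}}{\Phi_{P_0}(z)}=\frac{1-t^2}{1+t^2}
\leq\exp(-2t^2).
\end{equation}
So its $\lceil\tau^{-2}\rceil$th power has ratio at most $\frac12$ when
$t\geq\tau$.

For $c\in\Gamma$, let $P_c$ be the pair of degree $d$ with
$p=\sqrt{c}\,z^{\otimes d}$ and $q=(1)$. Then
\begin{equation}
\sigma_{P_c}(z)=c(1-t^2)^d-f(z),\qquad
\Phi_{P_c}(z)=c(1+t^2)^d+\abs{f(z)} .
\end{equation}
Suppose that $t\leq\tau$. By \eqref{eq:roots} we have
$\abs{f(z)/f(\xi)-1}\leq\exp(1/20)-1<0.06$. Also $dt^2\leq1/1600$. Choose
$c\in\Gamma$ with $r=c/f(\xi)\in[1,2]$. Then
\begin{equation}
\frac{\abs{\sigma_{P_c}(z)}}{\Phi_{P_c}(z)}\leq\frac{r-0.9}{r+0.9}<\frac12 .
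\end{equation}

The product of the above power of $P_0$ and all the $P_c$ has degree at most
$Cd^2/\theta^2$. It satisfies the hypothesis of Theorem~\ref{thm:approx} with
$\lambda=\frac12$.
\end{proof}

We close with an elementary counterpart of the inequalities in \cite{HL}. As
there, a lopsided signature pair forces a multiplier of high degree. For a
linear functional $L$ on $A$, let $(N_+,N_-)$ be the signature pair of the
quadratic form $L(u^2)$ on $A_k$.

\begin{prop}
If $f$ is nonnegative and $k\geq D(f)$, then for every $L$,
\begin{equation}
\max(N_+,N_-)\leq\dim A_k-\tfrac12\dim A_{k-D(f)} .
\end{equation}
\end{prop}

\begin{proof}
The ring $A$ is a domain, because $-f$ is not a square. Let $D=D(f)$, and
take nonzero $u_i\in A_D$ with $\sum u_i^2=0$. Choose real symmetric Clifford
matrices $\gamma_i$ of some even size $2h$, so that
$\gamma_i\gamma_l+\gamma_l\gamma_i=2\delta_{il}I$. The matrix
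$U=\sum u_i\gamma_i$ satisfies $U^tU=0$ and $U\gamma_1+\gamma_1U=2u_1I$.

By the second identity, $U$ has $h$ columns that are independent over $A$.
Their combinations with coefficients in $A_{k-D}$ form a real subspace of
$(A_k)^{2h}$ of dimension $h\dim A_{k-D}$. By the first identity, the direct
sum of $2h$ copies of the form $L(u^2)$ vanishes on this subspace. The
subspace therefore meets every definite subspace trivially, and so
$2hN_\pm+h\dim A_{k-D}\leq2h\dim A_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} N. Alon and D. J. Kleitman, \emph{Piercing convex sets and the
Hadwiger--Debrunner $(p,q)$-problem}, Adv. Math. \textbf{96} (1992), 103--112.

\bibitem{BGP} G. Blekherman, J. Gouveia, and J. Pfeiffer, \emph{Sums of
squares on the hypercube}, Math. Z. \textbf{284} (2016), 41--54.

\bibitem{BSV} G. Blekherman, G. G. Smith, and M. Velasco, \emph{Sharp degree
bounds for sum-of-squares certificates on projective curves}, J. Math. Pures
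Appl. \textbf{129} (2019), 61--86.

\bibitem{Brownawell} W. D. Brownawell, \emph{Bounds for the degrees in the
Nullstellensatz}, Ann. of Math. \textbf{126} (1987), 577--591.

\bibitem{CD} D. W. Catlin and J. P. D'Angelo, \emph{A stabilization theorem
for Hermitian forms and applications to holomorphic mappings}, Math. Res.
Lett. \textbf{3} (1996), 149--166.

\bibitem{DAngelo} J. P. D'Angelo, \emph{Hermitian analogues of Hilbert's
17-th problem}, Adv. Math. \textbf{226} (2011), 4607--4637.

\bibitem{Demailly} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur
$\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une
vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{15} (1982), 457--511.

\bibitem{HL} J. Halfpap and J. Lebl, \emph{Signature pairs of positive
polynomials}, arXiv:1211.0997.

\bibitem{LPR} H. Lombardi, D. Perrucci, and M.-F. Roy, \emph{An elementary
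recursive bound for effective Positivstellensatz and Hilbert's 17th problem},
Mem. Amer. Math. Soc. \textbf{263} (2020), no. 1277.

\bibitem{Matousek} J. Matou\v{s}ek, \emph{Lectures on discrete geometry},
Graduate Texts in Mathematics, vol. 212, Springer, 2002.

\bibitem{Quillen} D. G. Quillen, \emph{On the representation of hermitian
forms as sums of squares}, Invent. Math. \textbf{5} (1968), 237--242.

\bibitem{Reznick} B. Reznick, \emph{Uniform denominators in Hilbert's
seventeenth problem}, Math. Z. \textbf{220} (1995), 75--97.

\bibitem{Skoda} H. Skoda, \emph{Application des techniques $L^2$ \`a la
th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids},
Ann. Sci. \'Ecole Norm. Sup. \textbf{5} (1972), 545--579.

\bibitem{Varolin} D. Varolin, \emph{Geometry of Hermitian algebraic
functions. Quotients of squared norms}, Amer. J. Math. \textbf{130} (2008),
291--315.

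\end{thebibliography}

\end{document}
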